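\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Finite de Finetti Theorem for Rooted Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far an exchangeable distribution on $n$ leaf phylogenetic trees that extends to $m$ leaves can be from the set of infinitely sampling consistent distributions. For all $4\le n\le m$, the largest possible total variation distance is within absolute constant factors of
\[
\min\left\{1,\ \frac{n^{3/2}}{m}\sqrt{\frac{\log n}{\log\log n}}\right\}.
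\]
This gives the optimal dependence on $n$ in the finite de Finetti theorem of Hollering and Sullivant, and it improves the bound of order $n^2/m$ obtained by sampling with replacement. We also obtain a faster rate of convergence of extremal subtree densities to their limits.
\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic tree records the ancestry of a set of species as a rooted binary tree whose leaves are the species. We write $RB_L(n)$ for the set of these trees with leaves labelled by $[n]=\{1,\dots,n\}$, and $RB_U(n)$ for the set of their unlabelled shapes.

Random tree models, such as the $\beta$-splitting model of Aldous \cite{al96}, are usually required to have two properties. A distribution on $RB_L(n)$ is \emph{exchangeable} if it is invariant under permutations of the labels. It is \emph{$m$-sampling consistent} if it arises from an exchangeable distribution on $RB_L(m)$ by restricting to the first $n$ leaves. Following Hollering and Sullivant \cite{hs19}, we let $EX_n^m$ be the polytope of $m$-sampling consistent distributions and put $EX_n^\infty=\bigcap_{m\ge n}EX_n^m$. The distributions in $EX_n^\infty$ are described by sampling from random weighted real trees \cite{fo20,fhp18}. A finite de Finetti theorem for trees is a bound on
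\[
\delta(n,m)=\max_{p\in EX_n^m}\ \min_{q\in EX_n^\infty} d_{TV}(p,q),
\]
where $d_{TV}$ is total variation distance. It measures the error made by using an infinite model for $n$ species drawn from a population of only $m$.

The aim of this paper is to find the order of $\delta(n,m)$ in both variables. For sequences, the corresponding question goes back to Diaconis \cite{di77} and was answered by Diaconis and Freedman \cite{df80}. The error has order $n/m$ for a fixed finite alphabet and $n^2/m$ for an unrestricted alphabet. See \cite{gjk24} for a recent survey.

For trees, Hollering and Sullivant \cite[Corollary 6.2]{hs19} proved that each coordinate of a point of $EX_n^m$ can be approximated with error $C_n/m$, where $C_n$ depends on $n$. Their approximation samples leaves with replacement, and the birthday estimate \cite{fr77,df80} applied to it gives $\delta(n,m)\le\binom n2/m$. Czabarka, Dossou-Olory, Sz\'ekely and Wagner \cite{cdsw20} obtained the bound $n(n-1)/m$ for the closely related problem of maximizing a subtree density, by duplicating one leaf at a time. Comparisons of sampling with and without replacement also underlie the finite de Finetti theorems of Levin and Chandrasekaran \cite{lc25}, and Zhang's approximation theorem for a different sampling scheme on rooted trees \cite{zh26}. To our knowledge, $n^2/m$ was the best known order for $\delta(n,m)$. This bound says nothing once $n$ is much larger than $\sqrt m$.

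In this paper we show that $\delta(n,m)$ is within absolute constant factors of $\min\{1,\psi(n)/m\}$ for all $4\le n\le m$, where
\[
\psi(n)=n^{3/2}\sqrt{\frac{\log n}{\log\log n}}.
\]
This is Theorem \ref{thm:main}. Thus infinite models remain accurate for samples of size up to about $m^{2/3}$, and no further. For the upper bound we keep the leaf duplication scheme of \cite{cdsw20}. That argument treats every sample containing both copies of a leaf as an error. We show instead that, in an extremal tree, the extra cherry in such a sample is either hidden among the cherries that occur anyway or offset by flattening parts of the tree into combs. Section \ref{sec:segments} contains the local estimate behind this and Section \ref{sec:upper} applies it. In Section \ref{sec:lower} we construct a tree and a test which show that even the logarithmic factor is necessary.

\section{Finite Sampling Consistency and Extremal Trees}

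In this section we restate the problem in terms of extremal trees and record the bounds that we need for small $n$. Throughout, $C$, $c$ and the constants in $O(\cdot)$ are positive and absolute, and logarithms are natural.

For a set $\omega$ of leaves of $T$, the restriction $T|_\omega$ is the subtree spanned by $\omega$, with vertices having one child suppressed. The \emph{clade} of a vertex is the subtree formed by it and its descendants. A \emph{comb} is a tree in which every internal vertex has a leaf as a child. We write $Comb_k$ for the comb with $k$ leaves, and $Bal_k$ for the complete binary tree with $k$ leaves when $k$ is a power of two. A \emph{cherry} is a clade with two leaves.

For $T\in RB_U(m)$, let $\pi_n(p_T)$ be the distribution on $RB_L(n)$ obtained by drawing $n$ leaves of $T$ without replacement and labelling them in the order drawn. Then $EX_n^m$ is the convex hull of the $\pi_n(p_T)$, and these polytopes decrease with $m$ \cite[Lemmas 2.4 and 2.5]{hs19}.

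\begin{defn}
For $f:RB_L(n)\to\mathbb R$, let $p(f)$ denote the mean of $f$ under $p$. For $n\le m\le\infty$ put $M_m(f)=\max_{p\in EX_n^m}p(f)$.
\end{defn}

For finite $m$ the maximum is attained at some $\pi_n(p_T)$. By compactness, $M_m(f)$ decreases to $M_\infty(f)$. Averaging $f$ over relabellings does not change these numbers, so we may regard $f$ as a function of the shape when convenient.

\begin{lemma}\label{lem:dual}
We have $\delta(n,m)=\max_f\,(M_m(f)-M_\infty(f))$, where $f$ ranges over the functions from $RB_L(n)$ to $[0,1]$.
\end{lemma}

\begin{proof}
We have $d_{TV}(p,q)=\max_f(p(f)-q(f))$. This expression is affine in each of $q$ and $f$, which range over compact convex sets. By the minimax theorem, the distance from $p$ to $EX_n^\infty$ is $\max_f(p(f)-M_\infty(f))$. Now maximize over $p$.
\end{proof}

There is only one shape with $n$ leaves when $n\le3$, so $\delta(n,m)=0$ in those cases. The next lemma collects the known bounds for $n\ge4$.

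\begin{lemma}\label{lem:small}
For $4\le n\le m$ we have $\frac{2}{7m}\le\delta(n,m)\le\binom n2/m$.
\end{lemma}

\begin{proof}
Draw $n$ leaves of $T\in RB_U(m)$ with replacement, and replace each leaf that is drawn repeatedly by a randomly labelled comb. This is a multinomial distribution in the sense of \cite{hs19}, and it lies in $EX_n^\infty$. Conditioned on having no repetition it equals $\pi_n(p_T)$. A repetition has probability at most $\binom n2/m$, so convexity gives the upper bound.

Restriction to four leaves maps $EX_n^m$ onto $EX_4^m$, maps $EX_n^\infty$ into $EX_4^\infty$, and does not increase $d_{TV}$. Hence $\delta(n,m)\ge\delta(4,m)$. By \cite[Theorem 4.2]{hs19} and its proof, the probability of $Bal_4$ is at most $3/7$ on $EX_4^\infty$, while its density in $Bal_k$ is $(3k-5)/(7k-21)$. Taking a power of two $k$ with $m\le k<2m$ gives $\delta(4,m)\ge 4/(7k-21)\ge2/(7m)$.
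\end{proof}

\begin{ex}
The approximation in this proof cannot give a better order than $n^2/m$. Take $T=Comb_m$, all of whose restrictions are combs. With probability of order $\min\{1,n^2/m\}$, the first two draws lie in the lower half of $T$ and a leaf in the upper half is drawn twice. The resulting tree then contains $Bal_4$.
\end{ex}

\section{Perturbations of a Segment}\label{sec:segments}

In this section we study a sequence of clades attached along a path. We compare the effects of duplicating a leaf and of replacing a run of clades by single leaves, and show that the second operation can be used to cancel the detectable part of the first.

\subsection{Segments and Words}

\begin{defn}
Let $v_1,\dots,v_r$ be a path in $T$ directed away from the root. For $i<r$, let $A_i$ be the clade of the child of $v_i$ other than $v_{i+1}$. Let $A_r$ be the clade of either a child of $v_r$ or $v_r$ itself. We call $\sigma=(A_1,\dots,A_r)$ a \emph{segment} with \emph{members} $A_i$. It is \emph{closed} if $A_r$ is the clade of $v_r$.
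\end{defn}

Fix a segment. Let $a_i$ be the number of leaves of $A_i$, and call $s=\sum_i a_i$ the \emph{size} of the segment. Put
\[
t_i=\binom{a_i}{2},\qquad
\alpha_i=\begin{cases}a_i&\text{if }a_i\ge2,\\0&\text{if }a_i=1.\end{cases}
\]
Note that $\alpha_i\le2\sqrt{t_i}$ and $\alpha_i\le2t_i$. For a set of indices $J$ we write $a(J)=\sum_{i\in J}a_i$, and similarly $t(J)$ and $\alpha(J)$.

A \emph{word} is a finite sequence of nonempty tree shapes, and its \emph{degree} $|w|$ is its total number of leaves. The one leaf shape is denoted $\bullet$. A set $\omega$ of leaves of the segment has parts $\omega_i=\omega\cap A_i$. Its word $w(\omega)$ lists, in order, the shapes $A_i|_{\omega_i}$ with $\omega_i\neq\emptyset$. The shape of a restriction of $T$ is determined by the chosen leaves outside the segment and the word of the chosen leaves inside it. The rule determining it stays the same if the members are replaced by another sequence of trees.

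A \emph{polynomial} $g$ is a real linear combination of words, and $g(w)$ is the coefficient of $w$. Words are multiplied by concatenation, and $1$ is the empty word. For an interval of indices $J$, let $U_J=\sum_\omega w(\omega)$, summed over all sets of leaves of the members indexed by $J$. Put $U=U_{[1,r]}$. For a nonempty interval $I=[i,j]$ and a polynomial $y$, write
\[
[y]_I=U_{[1,i-1]}\;y\;U_{[j+1,r]},
\]
and abbreviate $[y]_{\{i\}}$ to $[y]_i$.

\begin{defn}
A polynomial $g$ is \emph{$\Lambda$-small in degree $k$} if its part of degree $k$ can be written as $g_1+g_2$, where $g_1(w)=0$ whenever $U(w)=0$, and
\[
\sum_{|w|=k,\ U(w)>0}\frac{g_1(w)^2}{U(w)}\le\Lambda,\qquad \sum_{|w|=k}|g_2(w)|\le\Lambda .
\]
\end{defn}

By the Cauchy--Schwarz inequality, a sum of $l$ polynomials that are $\Lambda$-small in degree $k$ is $l^2\Lambda$-small in degree $k$. The following lemma lets us check smallness one interval at a time.

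\begin{lemma}\label{lem:mask}
Let $y$ be a word of degree $j\ge1$. Let $\lambda_I$ be real numbers indexed by the nonempty intervals, and put $\lambda(J)=\sum_{I\subseteq J}\lambda_I$. Suppose that
\[
|\lambda(J)|\le\sqrt{\Lambda\,U_J(y)}+\Lambda
\]
for every interval $J$. Then $g=\sum_I\lambda_I[y]_I$ is $k^2\Lambda s^{k-j}$-small in every degree $k$.
\end{lemma}

\begin{proof}
We may assume $k\ge j$. Consider the pairs of leaf sets $(\omega',\omega'')$ such that every member meeting $\omega'$ precedes every member meeting $\omega''$. For such a pair, let $J$ be the interval of all indices that come after the members meeting $\omega'$ and before those meeting $\omega''$. Then
\[
g=\sum_{(\omega',\omega'')}\lambda(J)\;w(\omega')\,y\,w(\omega'').
\]
Write $\lambda(J)=\lambda'(J)+\lambda''(J)$ with $\lambda'(J)^2\le\Lambda U_J(y)$ and $|\lambda''(J)|\le\Lambda$, and split $g=g_1+g_2$ accordingly.

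For a word $w$ of degree $k$, let $\mathcal P_w$ be the set of pairs with $w(\omega')yw(\omega'')=w$. The sum of $U_J(y)$ over $\mathcal P_w$ counts leaf sets with word $w$ together with an occurrence of $y$ as a consecutive subword of $w$. It is therefore at most $kU(w)$. By Cauchy--Schwarz,
\[
g_1(w)^2\le k\Lambda\,|\mathcal P_w|\,U(w),\qquad |g_2(w)|\le\Lambda|\mathcal P_w|.
\]
Finally, $\sum_{|w|=k}|\mathcal P_w|\le(k-j+1)\binom{s}{k-j}\le ks^{k-j}$.
\end{proof}

\subsection{Choosing the Blocks}

The part of leaf duplication that we charge to a segment will be the polynomial
\begin{equation}\label{eq:gamma0}
\Gamma_0=\sum_{i:\,a_i=1}[\bullet^2]_i+\sum_i\alpha_i[Comb_2]_i+\sum_i2t_i[Comb_3]_i .
\end{equation}
To \emph{flatten} an interval $B$ is to replace the members indexed by $B$ with $a(B)$ members that are single leaves. This changes $U$ into $[(1+\bullet)^{a(B)}]_B$.

\begin{ex}
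Suppose that all $r$ members have $a\ge2$ leaves. Then $\Gamma_0(Comb_2)^2/U(Comb_2)$ is at least $2r$, so $\Gamma_0$ is not small when $r$ is large. Adding $\frac{2}{a-1}((1+\bullet)^s-U)$ cancels the coefficient of $Comb_2$. However, it introduces the word $\bullet^{r+1}$, which does not occur in $U$. So we should flatten only intervals that contain many members.
\end{ex}

For members of unequal sizes we choose the intervals by a stopping rule of Calder\'on--Zygmund type. It runs on the weighted bisection familiar from binary search trees \cite{me75}.

\begin{lemma}\label{lem:blocks}
Let $R\ge32$. There is a family of intervals $B$ with $t(B)>0$, called \emph{blocks}, any two of which are nested or disjoint, and there are weights $\eps_B>0$, with the following properties. Here $B$ is any block, $B'$ ranges over blocks, $J$ is any interval, and $\phi_i=\sum_{B'\ni i}\eps_{B'}$.
\begin{enumerate}
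\item[(a)] $\sum_{i\in B}a_i^2\le4a(B)^2/R$.
\item[(b)] $\sum_{B'\subseteq B}\eps_{B'}t(B')\le a(B)$.
\item[(c)] $\sum_{B'\supseteq B}\eps_{B'}\le4\sqrt{R/t(B)}$.
\item[(d)] $\left|\sum_{i\in J}(\alpha_i-\phi_it_i)\right|\le60\sqrt{R\,t(J)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define a family of intervals called \emph{nodes}, starting with $[1,r]$. A node $B$ with $t(B)>0$ has a \emph{pivot}, which is the least $i\in B$ with $t(B\cap[1,i])>t(B)/2$. The possibly empty parts $B^-$ and $B^+$ of $B$ on the two sides of the pivot are also nodes, and $t(B^\pm)\le t(B)/2$. Nodes with $t(B)=0$ are not divided, and for them we put $\beta(B)=\eps_B=0$. For the other nodes we define, from the bottom up,
\begin{gather*}
\beta_0(B)=\beta(B^-)+\alpha_i+\beta(B^+),\qquad
\beta(B)=\min\{\beta_0(B),\sqrt{Rt(B)}\},\\
\eps_B=\frac{\beta_0(B)-\beta(B)}{t(B)},
\end{gather*}
where $i$ is the pivot. The blocks are the nodes with $\eps_B>0$. By induction, every node satisfies
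\begin{equation}\label{eq:telescope}
\sum_{B'\subseteq B}\eps_{B'}t(B')=\alpha(B)-\beta(B).
\end{equation}
This proves (b).

If $B$ is a block, then $\alpha(B)\ge\beta_0(B)>\sqrt{Rt(B)}$. Since $t(B)\ge\alpha(B)/2$, it follows that $a(B)\ge\alpha(B)>R/2$. Hence $\sum_{i\in B}a_i^2=2t(B)+a(B)\le4a(B)^2/R$, which is (a).

For a node with $t(B)>0$ we have $\beta_0(B)\le\sqrt{2Rt(B)}+2\sqrt{t(B)}\le2\sqrt{Rt(B)}$, so $\eps_B\le\sqrt{R/t(B)}$. The value of $t$ at least doubles from a node to its parent. Summing a geometric series proves (c) for every node with $t(B)>0$.

For (d), put $\rho_i=\alpha_i-\phi_it_i$ and $\rho(J)=\sum_{i\in J}\rho_i$. By \eqref{eq:telescope}, a node satisfies
\[
\rho(B)=\beta(B)-t(B)\sum_{B'\supsetneq B}\eps_{B'},
\]
so $|\rho(B)|\le4\sqrt{Rt(B)}$. Every index with $t_i>0$ is the pivot of a node. Applying (c) to that node gives $\phi_it_i\le4\sqrt{Rt_i}$, so $|\rho_i|\le4\sqrt{Rt_i}$ for all $i$.

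We claim that $|\rho(J)|\le28\sqrt{Rt(J)}$ if $J$ is an initial or final subinterval of a node $B$. We use induction on the length of $B$, the case $t(B)=0$ being trivial. If $J$ misses the pivot, it is an initial or final subinterval of $B^-$ or $B^+$. Otherwise $J$ consists of one of $B^\pm$, the pivot, and an initial or final subinterval $J'$ of the other. Then $t(J')\le t(B)/2\le t(J\setminus J')$, so $t(J')\le t(J)/2$. The claim follows because $4+4+28/\sqrt2<28$.

Finally, an interval $J$ with $t(J)>0$ contains the pivot of the smallest node $B$ containing $J$. So it consists of a final subinterval of $B^-$, the pivot, and an initial subinterval of $B^+$. This gives (d) with the constant $28+4+28$.
\end{proof}

\subsection{The Segment Estimate}

We can now prove the main result of this section.

\begin{prop}\label{prop:segment}
There is an absolute constant $C_0\ge2$ with the following property. Given a segment of size $s$ and an integer $K\ge1$, take the blocks of Lemma \ref{lem:blocks} with $R=32K$, and put
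\[
\Gamma=\Gamma_0+\sum_B\eps_B\left([(1+\bullet)^{a(B)}]_B-U\right).
\]
Then $\Gamma=\Gamma'+\Gamma''$, where
\begin{enumerate}
\item[(a)] $\Gamma'$ has no terms of degree less than $2$, and is $C_0^kKs^{k-2}$-small in every degree $k\ge2$;
\item[(b)] $\Gamma''$ has no terms of degree less than $3$, and $\sum_{|w|=k}|\Gamma''(w)|\le ks^{k-1}/K!$ for every $k\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu_{B,j}=\binom{a(B)}j-U_B(\bullet^j)$. This counts the sets of $j$ leaves in $B$ that meet some member more than once. It vanishes for $j<2$, and for $j\ge2$ we have
\begin{equation}\label{eq:nu}
0\le\nu_{B,j}\le t(B)\,a(B)^{j-2}/(j-2)!.
\end{equation}
Let $d_B(\omega)$ be the number of $i\in B$ with $|\omega_i|=2$. Let $e_B(\omega)$ be $1$ if $|\omega_i|\ge2$ for some $i\in B$, and $0$ otherwise. Then
\begin{align*}
[(1+\bullet)^{a(B)}]_B-U&=\sum_{j\ge2}\nu_{B,j}[\bullet^j]_B-\sum_\omega e_B(\omega)w(\omega),\\
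\sum_{i\in B}t_i[Comb_2]_i&=\sum_\omega d_B(\omega)w(\omega).
\end{align*}
With $h(\omega)=\sum_B\eps_B(d_B(\omega)-e_B(\omega))$, we obtain
\begin{align*}
\Gamma={}&\sum_{i:\,a_i=1}[\bullet^2]_i+\sum_i2t_i[Comb_3]_i+\sum_i(\alpha_i-\phi_it_i)[Comb_2]_i\\
&+\sum_{j\ge2}\sum_B\eps_B\nu_{B,j}[\bullet^j]_B+\sum_\omega h(\omega)w(\omega).
\end{align*}
Let $\Gamma''$ be the part of the fourth sum with $j\ge K+2$, and let $\Gamma'$ be the rest. Applying Lemma \ref{lem:blocks}(b) to the maximal blocks gives
\begin{equation}\label{eq:total}
\sum_B\eps_Bt(B)\le s.
\end{equation}
The coefficients of $[\bullet^j]_B$ in degree $k$ sum to at most $s^{k-j}$. So (b) follows from \eqref{eq:nu} and \eqref{eq:total}.

No term of $\Gamma$ has degree less than $2$. We now treat the five sums in turn, using Lemma \ref{lem:mask} for the first four.

\emph{The first sum.} If $J$ contains $u$ members with one leaf, then $\lambda(J)=u$ and $U_J(\bullet^2)\ge\binom u2$. Since $u\le\sqrt{u(u-1)}+1$, the lemma applies with $\Lambda=2$.

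\emph{The second sum.} For $a\ge2$ we have $a(a-1)=a(a-2)+a$ and $a(a-2)\le\sqrt{6a\binom a3}$. Also $U_J(Comb_3)=\sum_{i\in J}\binom{a_i}3$. Cauchy--Schwarz gives $\lambda(J)\le\sqrt{6sU_J(Comb_3)}+s$, so the lemma applies with $\Lambda=6s$.

\emph{The third sum.} Here $U_J(Comb_2)=t(J)$. By Lemma \ref{lem:blocks}(d), the lemma applies with $\Lambda=3600R$.

\emph{The fourth sum, for $2\le j\le K+1$.} Let $J^*$ be the union of the blocks contained in $J$, and put $b=a(J^*)$. We may assume $b>0$. The set $J^*$ is a disjoint union of blocks, so \eqref{eq:nu} and parts (a) and (b) of Lemma \ref{lem:blocks} give
\[
0\le\lambda(J)\le\frac{b^{j-1}}{(j-2)!},\qquad \sum_{i\in J^*}a_i^2\le\frac{b^2}{8K}.
\]
By the second inequality, the members in $J^*$ with at most $b/(4K)$ leaves together contain at least $b/2$ leaves. Choose $j$ leaves in turn from distinct members of this kind. Since $j-1\le K$, there are at least $b/4$ choices at each step. Hence $U_J(\bullet^j)\ge(b/4)^j/j!$, and the lemma applies with $\Lambda=4^jj^2s^{j-2}$.

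\emph{The fifth sum.} By Cauchy--Schwarz, this sum is $\Lambda$-small in degree $k$ with $\Lambda=\sum_{|\omega|=k}h(\omega)^2$. If $d_B\ge1$ then $0\le d_B-e_B\le\binom{d_B}2$. If $d_B=0$ then $e_B\ne0$ only when $|\omega_i|\ge3$ for some $i\in B$. Writing $\phi_{ij}=\sum_{B\ni i,j}\eps_B$, we get
\[
|h(\omega)|\le\sum_{\substack{i<j\\|\omega_i|=|\omega_j|=2}}\phi_{ij}+\sum_{i:\,|\omega_i|\ge3}\phi_i .
\]
There are at most $k^2$ terms on the right, so
\[
\sum_{|\omega|=k}h(\omega)^2\le k^2\bigg(s^{k-4}\sum_{i<j}\phi_{ij}^2t_it_j+s^{k-3}\sum_i\phi_i^2\binom{a_i}3\bigg).
\]
Lemma \ref{lem:blocks}(c) gives $\phi_i^2t_i\le16R$, so the last sum is at most $6Rs$. The blocks containing both $i$ and $j$ are nested, so it also gives
\[
\phi_{ij}^2\le2\sum_{B\ni i,j}\eps_B\sum_{B'\supseteq B}\eps_{B'}\le8\sqrt R\sum_{B\ni i,j}\eps_Bt(B)^{-1/2}.
\]
Using $t(B)\le s^2$ and \eqref{eq:total}, we find
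\[
\sum_{i<j}\phi_{ij}^2t_it_j\le4\sqrt R\sum_B\eps_Bt(B)^{3/2}\le4\sqrt R\,s^2 .
\]

In degree $k$ we have now written $\Gamma'$ as a sum of at most $k+3$ polynomials, each of which is $O(4^kk^4Ks^{k-2})$-small. This proves (a).
\end{proof}

\section{From $EX_n^m$ to $EX_n^{m+1}$}\label{sec:upper}

In this section we bound the change in $M_m(f)$ when $m$ increases by one. We first divide a tree into segments. Below the top level, this is the heavy path decomposition of Sleator and Tarjan \cite{st83}.

\begin{lemma}\label{lem:decomp}
Let $T$ have $m$ leaves and let $1\le s_0<m$. There is a family of segments of $T$, each with a level $\ell\ge0$, such that:
\begin{enumerate}
\item[(a)] The segments of level $0$ partition the leaves, and there are at most $4m/s_0$ of them.
\item[(b)] The segments of level $\ell+1$ are closed, and they form exactly the clades that have at least two leaves and are members of segments of level $\ell$.
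\item[(c)] Each segment of level $\ell$ has size at most $2^{1-\ell}s_0$.
\end{enumerate}
In particular, segments of the same level have disjoint leaf sets, and each leaf is itself a member of exactly one segment.
\end{lemma}

\begin{proof}
Call a vertex \emph{large} if its clade has more than $s_0$ leaves. At most $m/s_0$ large vertices have no large child. Each of these gives a closed segment of level $0$, whose members are the clades of its two children.

The large vertices with exactly one large child form at most $2m/s_0$ maximal paths, since each path ends just above a large vertex with zero or two large children. List the clades hanging from such a path from the top down, and end a segment as soon as its size reaches $s_0$ or the path ends. These are the remaining segments of level $0$. Each has size at most $2s_0$, and at most $m/s_0$ of them have size at least $s_0$. Each path contributes at most one other segment. This proves (a), and all members at level $0$ have at most $s_0$ leaves.

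Given a member with at least two leaves, start at its root and repeatedly move to a child with the larger clade until a leaf is reached. The clades hanging from this path, followed by the final leaf, form a closed segment of the next level. Each of its members has at most half of its leaves. This proves (b) and (c).
\end{proof}

\begin{thm}\label{thm:step}
Let $n$ be sufficiently large, and let $K$ be the least integer with $K!\ge n$. If $m\ge n^{3/2}\sqrt K$ and $f:RB_U(n)\to[0,1]$, then
\[
M_m(f)-M_{m+1}(f)\le\frac{C\,n^{3/2}\sqrt K}{m(m+1)} .
\]
\end{thm}

\begin{proof}
Subtract a constant from $f$ so that $M_m(f)=0$ and $|f|\le1$. Choose $T\in RB_U(m)$ with $\pi_n(p_T)(f)=0$. Define $z$ and $s_0$ by
\[
\frac z{1+z}=\frac{2n}m,\qquad s_0=\frac1{4C_0z}.
\]
For large $n$ we have $2n\le zm\le4n$, $z\le4/\sqrt{nK}$ and $1\le s_0<m$. Fix a decomposition of $T$ as in Lemma \ref{lem:decomp}.

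\emph{Step 1: duplicating a leaf.} For a leaf $x$, form $T^x$ by replacing the member $x$ of its segment with two consecutive one leaf members $x,x'$. Deleting either $x$ or $x'$ from $T^x$ gives back $T$.

Choose $x$ uniformly at random. Take a prescribed subset of $\{x,x'\}$ and complete it to an $n$ element set with uniformly chosen other leaves. If the prescribed subset has at most one element, the restriction of $T^x$ is distributed as a uniform restriction of $T$, so $f$ has mean $0$. Let $D$ be the mean of $f$ when both $x$ and $x'$ are prescribed. Then
\[
M_{m+1}(f)\ge\frac1m\sum_x\pi_n(p_{T^x})(f)=\frac{n(n-1)}{m(m+1)}\,D .
\]
It is therefore enough to prove $D\ge-C\sqrt{K/n}$.

\emph{Step 2: independent sampling.} For a shape $S$ with at least $n$ leaves, let $F(S)$ be the average of $f$ over its restrictions to $n$ leaves. For smaller shapes, including the empty one, let $F(S)=0$. Let $\eta$ contain each leaf independently with probability $2n/m$. For every $T'\in RB_U(m)$ we have
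\begin{equation}\label{eq:extremal}
\E F(T'|_\eta)=\PP(|\eta|\ge n)\,\pi_n(p_{T'})(f)\le0,
\end{equation}
with equality for $T'=T$. Put
\[
\mathcal D=(1+z)^{-m}\sum_x\sum_{\omega\not\ni x}z^{|\omega|+2}F\left(T^x|_{\omega\cup\{x,x'\}}\right),
\]
where $\omega$ ranges over sets of leaves of $T$. Let $Y\sim\Bin(m-1,2n/m)$. The observation in Step 1 gives
\[
\mathcal D=\frac{mz^2}{1+z}\,\kappa D=2nz\kappa D,\qquad
\kappa=\E\left[\frac{n(n-1)}{(Y+2)(Y+1)}\mathbf 1_{\{Y\ge n-2\}}\right].
\]
By Chebyshev's inequality $\PP(n-2\le Y\le3n)\ge1/2$, so $\kappa\ge c$. It is now enough to prove
\begin{equation}\label{eq:goal}
\mathcal D\ge-Cz\sqrt{nK}.
\end{equation}

\emph{Step 3: dividing $\mathcal D$ among the segments.} Let $\sigma$ be a segment of size $s$. For a word $w$, let $F_\sigma(w)$ be the expected value of $F$ on the shape determined by $w$ and the leaves of $\eta$ outside $\sigma$. This is defined for all words, and $|F_\sigma|\le1$. For a polynomial $g$ put
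\[
\langle g\rangle_\sigma=(1+z)^{-s}\sum_wg(w)z^{|w|}F_\sigma(w).
\]
Here the sum is over all words if $\sigma$ has level $0$, and over words of degree at least $4$ otherwise. We write $\Gamma_{0,\sigma}$ and $\Gamma_\sigma$ for the polynomials of \eqref{eq:gamma0} and Proposition \ref{prop:segment} that belong to $\sigma$.

Consider a term $(x,\omega)$ of $\mathcal D$. The segments containing $x$ form a chain, and we count $x'$ as lying in each of them. Assign the term to the last segment in the chain that has level $0$ or contains at least four leaves of $\omega\cup\{x,x'\}$. Thus a term with $x\in A_i$ is assigned to $\sigma=(A_1,\dots,A_r)$ exactly when its word has a degree allowed in $\langle\cdot\rangle_\sigma$ and one of the following holds:
\begin{itemize}
\item $a_i=1$, which contributes $[\bullet^2]_i$;
\item $a_i\ge2$ and $\omega_i=\emptyset$, which contributes $[Comb_2]_i$ for each of the $a_i$ choices of $x$;
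\item $a_i\ge2$ and $|\omega_i|=1$, which contributes $[Comb_3]_i$ for each of the $2t_i$ choices of $x$ and $\omega_i$.
\end{itemize}
Hence $\mathcal D=\sum_\sigma\langle\Gamma_{0,\sigma}\rangle_\sigma$.

Let $B$ be a block of $\sigma$, and let $T^B\in RB_U(m)$ be obtained by flattening it. We claim that
\[
\left\langle[(1+\bullet)^{a(B)}]_B-U\right\rangle_\sigma=\E F(T^B|_\eta)-\E F(T|_\eta).
\]
At level $0$ this is the definition. At higher levels $\sigma$ is closed, so $F_\sigma(w)$ depends only on $|w|$ when $|w|\le3$. The coefficients of both polynomials in degree $k$ sum to $\binom sk$, so the omitted degrees contribute nothing, and the claim follows. By \eqref{eq:extremal} the right side is at most $0$. Since the weights $\eps_B$ are positive,
\begin{equation}\label{eq:compare}
\mathcal D\ge\sum_\sigma\langle\Gamma_\sigma\rangle_\sigma .
\end{equation}

\emph{Step 4: summing the errors.} Let $Z_\sigma$ be the conditional expectation of $F(T|_\eta)$ given the part of $\eta$ in $\sigma$. It takes the value $F_\sigma(w)$ when this part has word $w$, an event of probability $(1+z)^{-s}z^{|w|}U(w)$. For the segments of one level, the $Z_\sigma$ are independent with mean $0$, and $\E[Z_\sigma F(T|_\eta)]=\E Z_\sigma^2$. Bessel's inequality gives
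\begin{equation}\label{eq:bessel}
\sum_{\sigma\text{ of level }\ell}\E Z_\sigma^2\le1 .
\end{equation}

Every segment has $C_0zs\le1/2$. Let $\Lambda_\sigma$ be the sum of $z^kC_0^kKs^{k-2}$ over $k\ge2$ if $\sigma$ has level $0$, and over $k\ge4$ otherwise. Then $\Lambda_\sigma=O(Kz^2)$ in the first case and $\Lambda_\sigma=O(Kz^4s^2)$ in the second. Proposition \ref{prop:segment} and Cauchy--Schwarz give
\[
|\langle\Gamma_\sigma\rangle_\sigma|\le\sqrt{\Lambda_\sigma\,\E Z_\sigma^2}+\Lambda_\sigma+O(z^3s^2/K!).
\]
There are $O(n)$ segments of level $0$. At every level $\ell$, the sum of $s^2$ over the segments is at most $2^{1-\ell}s_0m=O(2^{-\ell}n/z^2)$. Consequently
\[
\sum_{\sigma\text{ of level }\ell}\Lambda_\sigma=O(2^{-\ell}nKz^2).
\]
Using Cauchy--Schwarz again, together with \eqref{eq:bessel}, we get
\[
\sum_{\sigma\text{ of level }\ell}|\langle\Gamma_\sigma\rangle_\sigma|
=O\left(2^{-\ell/2}z\sqrt{nK}+2^{-\ell}nKz^2+2^{-\ell}\frac{nz}{K!}\right).
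\]
Since $z\sqrt{nK}\le4$ and $K!\ge n$, this is $O(2^{-\ell/2}z\sqrt{nK})$. Summing over $\ell$ and using \eqref{eq:compare} proves \eqref{eq:goal}.
\end{proof}

\section{Distributions Far from $EX_n^\infty$}\label{sec:lower}

In this section we prove the matching lower bound. The first half of the sample locates parts of the tree, and the second half looks for collisions there, as in coincidence tests for uniformity \cite{pa08}. Sampling without replacement produces slightly too few collisions. An infinite model can imitate this only by having extra clades, and our test penalizes any evidence of them.

We assume throughout the section that $n$ is sufficiently large, and we put
\begin{gather*}
r=\left\lfloor\frac{\log n}{20\log\log n}\right\rfloor,\qquad h=40r,\qquad N=hr,\qquad A=N^{4(r+1)},\\
L=\lfloor n/2\rfloor,\qquad c_0=40^{-16}e^{-4},\qquad G=\left\lfloor\frac{c_0L}{8h}\right\rfloor .
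\end{gather*}
Then $A=n^{2/5+o(1)}$ and $G=n^{1-o(1)}$, so $A\le\sqrt G$. Let $\theta(k)$ be the probability that $r+1$ independent uniform draws from a $k$ element set are distinct, with $\theta(0)=0$. Put
\[
\theta_0=\theta(N)=\prod_{l=1}^r\left(1-\frac lN\right)\ge\frac{39}{40}.
\]

\subsection{A Test for Infinite Sampling Consistency}

We begin with a stable form of the birthday inequality.

\begin{lemma}\label{lem:birthday}
Consider a probability distribution on a finite set of cells that is divided into $h$ classes, and make $r+1$ independent draws. Let $u$ be the probability that the cells drawn are distinct. Let $v$ be the probability that they are distinct and all lie in one class. Then $u\le\theta_0+Av$.
\end{lemma}

\begin{proof}
Put $\tau=N^{-4}$, so that $A=\tau^{-(r+1)}$. We may assume $v<\tau^{r+1}$. Call a cell \emph{heavy} if its mass is at least $\tau$, and \emph{light} otherwise. Then no class has more than $r$ heavy cells. Also, the light cells of each class have total mass less than $(r+1)\tau$, since otherwise each draw would hit a new light cell of that class with probability at least $\tau$.

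Let $N'\le N$ be the number of heavy cells, and let $d\le h(r+1)\tau$ be the total light mass. By Maclaurin's inequality, the uniform distribution on a given set maximizes the probability of distinct draws. Hence
\[
u\le\theta(N')+(r+1)d .
\]
If $N'=N$, then every class has exactly $r$ heavy cells. This gives $v\ge\tau^rd$, so $(r+1)d\le Av$ and we are done. If $N'<N$, then comparing the factors with $l=1$ gives
\[
\theta(N')\le\theta(N-1)\le\theta_0\left(1-\frac1{(N-1)^2}\right)\le\theta_0-\frac1{2N^2}.
\]
Since $(r+1)d\le h(r+1)^2N^{-4}\le1/(2N^2)$, we get $u\le\theta_0$.
\end{proof}

Define
\begin{gather*}
\Phi(y)=\frac34+\frac18\max\left\{-2,\min\left\{2,\frac{y-G\theta_0}{\sqrt G}\right\}\right\},\\
\varphi(\theta)=\E\,\Phi(\Bin(G,\theta)).
\end{gather*}
The function $\Phi$ is nondecreasing, takes values in $[1/2,1]$, and has Lipschitz constant $1/(8\sqrt G)$.

Let $X_1,\dots,X_n$ be leaves of a tree $T$. If $X_1,\dots,X_L$ are distinct, we call the labelled restriction of $T$ to them the \emph{reference tree}. The remaining $X_i$ are the \emph{test leaves}. An edge of the reference tree corresponds to a path in $T$. The clades hanging from the interior vertices of this path are the \emph{cells} of the edge, and the union of their leaf sets is its \emph{gap}. Distinct edges have disjoint gaps.

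\begin{defn}\label{def:score}
The \emph{score} of $X_1,\dots,X_n$ is computed as follows. If $X_1,\dots,X_L$ are not distinct, or if step (1) or (2) cannot be carried out, the score is $\varphi(\theta_0)$.
\begin{enumerate}
\item List the clades of shape $Bal_{16}$ in the reference tree by increasing depth, breaking ties by least label. We require at least $2hG+2$ of them. In each of the first $2hG$, select the edge from its root to the child whose clade contains the least label. Divide the selected gaps, in order, into $2G$ \emph{groups} of $h$ gaps.
\item Call a group \emph{full} if at least $r+1$ of the test leaves, counted with repetition, lie in it. We require at least $G$ full groups. In each of the first $G$, consider the first $r+1$ test leaves.
\item Such a group is a \emph{violation} if these leaves lie in distinct cells of a single gap. It is a \emph{success} if they lie in distinct cells but not in a single gap. The score is $0$ if there is a violation. Otherwise it is $\Phi(y)$, where $y$ is the number of successes.
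\end{enumerate}
\end{defn}

Suppose that all the $X_i$ are distinct. A test leaf lies in the gap of an edge exactly when adding it to the reference tree subdivides that edge. Two such leaves lie in the same cell exactly when they form a cherry after both are added. So the score depends only on the labelled restriction of $T$ to $X_1,\dots,X_n$, and it defines a function $f_*:RB_L(n)\to[0,1]$.

\begin{lemma}\label{lem:null}
We have $M_\infty(f_*)\le\varphi(\theta_0)$.
\end{lemma}

\begin{proof}
Let $T$ be any tree with $k\ge n$ leaves, and draw the $X_i$ independently and uniformly. Condition on $X_1,\dots,X_L$ and on which group, if any, contains each test leaf. This determines whether step (3) is reached. If it is, the outcomes of the $G$ groups are independent, and Lemma \ref{lem:birthday} applies to each of them.

One group at a time, replace the outcome by an independent trial that succeeds with probability $\theta_0$ and is never a violation. Fix the outcomes of the other groups. If they include a violation, the score is $0$ in either case. If they include none and have $y$ successes, then the expected score before the replacement minus the expected score after it is
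\[
-v\Phi(y)+(u-v-\theta_0)\big(\Phi(y+1)-\Phi(y)\big)\le-\frac v2+\frac{Av}{8\sqrt G}\le0 .
\]
After all the replacements the expected score is $\varphi(\theta_0)$. So the original expected score is at most $\varphi(\theta_0)$.

The $X_i$ are distinct with probability at least $1-\binom n2/k$. Hence $\pi_n(p_T)(f_*)\le\varphi(\theta_0)+\binom n2/k$. Maximize over $T$ and let $k\to\infty$.
\end{proof}

\subsection{A Tree with a High Score}

Given $m\ge n$, put $a=\lceil m/(10rL)\rceil$. Form a tree $Q$ by replacing each leaf of $Bal_4$ with $Comb_{ra}$. Form $H_1$ by attaching $r$ copies of $Comb_a$ along a path above the root of $Q$. Join two copies of $H_1$ at a new root to obtain a tree $H$ with $10ra$ leaves. Finally, let $T_*$ be obtained by replacing each leaf of $Comb_L$ with a copy of $H$. It has $m_*=10raL\ge m$ leaves, so $\pi_n(p_{T_*})\in EX_n^m$.

We now draw $X_1,\dots,X_n$ from $T_*$ without replacement.

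\begin{lemma}\label{lem:gaps}
Whenever step (1) of Definition \ref{def:score} can be carried out, every selected gap consists of exactly $r$ cells, each with $a$ leaves. Step (3) is reached with probability at least $c_0/4$.
\end{lemma}

\begin{proof}
A comb has no restriction of shape $Bal_4$. So the only vertex of $H_1$ both of whose child clades contain $Bal_4$ is the root of $Q$, and every copy of $Bal_8$ in $H_1$ is rooted there. It follows that every copy of $Bal_{16}$ in $H$ is rooted at the root of $H$, and its two children are the roots of the two copies of $Q$. For a clade of the reference tree that arises in this way, the cells of the selected edge are the $r$ copies of $Comb_a$ in one copy of $H_1$.

Any other clade of shape $Bal_{16}$ is rooted at an internal vertex of the underlying $Comb_L$. Clades rooted at such vertices are nested, so at most one of them has this shape. If there is one, all the other listed clades hang from the path above it. None of them is deeper, and only its sibling can have the same depth. It is therefore among the last two in the list and is not used. This proves the first statement.

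A copy of $H$ gives a listed clade if it contains two reference leaves in each of its eight copies of $Comb_{ra}$ and no others. This has probability
\[
\binom{ra}2^8\,\frac{\binom{m_*-10ra}{L-16}}{\binom{m_*}L}
\ge\left(\frac{ra}2\right)^{16}\left(\frac L{2m_*}\right)^{16}\left(1-\frac2L\right)^L\ge c_0 .
\]
The number of such copies is at most $L$ and has mean at least $c_0L$. So with probability at least $c_0/2$ it is at least $c_0L/2\ge2hG+2$.

Condition on such a choice of reference leaves. Each group has $hra$ leaves, so the number of test leaves in it is hypergeometric with mean at least $Lhra/m_*=4r$. Its variance is at most its mean. By Chebyshev's inequality, the group fails to be full with probability at most $4/(9r)\le1/4$. By Markov's inequality, at least $G$ of the $2G$ groups are full with probability at least $1/2$.
\end{proof}

\begin{thm}\label{thm:lower}
For all sufficiently large $n$ and all $m\ge n$, we have $\delta(n,m)\ge c\min\{1,\psi(n)/m\}$.
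\end{thm}

\begin{proof}
Condition on the reference leaves and on which group, if any, contains each test leaf. Suppose that step (3) is reached. By Lemma \ref{lem:gaps} a violation is impossible. In each group, the test leaves are drawn without replacement from $N$ cells of size $a$, independently of the other groups. So the groups succeed independently with probability
\[
\theta_1=\prod_{l=1}^r\frac{(N-l)a}{Na-l}\ge\theta_0\left(1+\frac{r(r+1)}{2Na}\right)\ge\theta_0+\frac1{100a}.
\]
The function $\varphi$ is nondecreasing, so Lemmas \ref{lem:dual}, \ref{lem:null} and \ref{lem:gaps} give
\[
\delta(n,m)\ge\pi_n(p_{T_*})(f_*)-\varphi(\theta_0)\ge\frac{c_0}4\big(\varphi(\theta_1)-\varphi(\theta_0)\big).
\]

We have $\varphi'(\theta)=G\,\E[\Phi(Y+1)-\Phi(Y)]$, where $Y\sim\Bin(G-1,\theta)$. Suppose that $\theta_0\le\theta\le\min\{\theta_1,\theta_0+1/(2\sqrt G)\}$. With probability at least $3/4$ we have $|Y-\E Y|\le\sqrt G$, and then both $Y$ and $Y+1$ are within $2\sqrt G$ of $G\theta_0$. Hence $\varphi'(\theta)\ge3\sqrt G/32$, and
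\[
\varphi(\theta_1)-\varphi(\theta_0)\ge c\min\{1,\sqrt G/a\}.
\]
Finally, $a\le1+m/(10rL)$ and $rL\sqrt G\ge cn^{3/2}\sqrt r\ge c\,\psi(n)$, where $c$ may change from one occurrence to the next. This proves the theorem.
\end{proof}

\section{The Distance to $EX_n^\infty$}

We now combine the two bounds and give some consequences.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $4\le n\le m$,
\[
c\min\left\{1,\frac{n^{3/2}}m\sqrt{\frac{\log n}{\log\log n}}\right\}
\le\delta(n,m)\le
C\min\left\{1,\frac{n^{3/2}}m\sqrt{\frac{\log n}{\log\log n}}\right\}.
\]
\end{thm}

\begin{proof}
Lemma \ref{lem:small} covers any bounded range of $n$, so let $n$ be large. The lower bound is Theorem \ref{thm:lower}.

For the upper bound, let $K$ be as in Theorem \ref{thm:step}. Stirling's formula gives $n^{3/2}\sqrt K=O(\psi(n))$. If $m<n^{3/2}\sqrt K$, the trivial bound $\delta(n,m)\le1$ suffices. Otherwise, for every $f$ with values in $[0,1]$,
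\[
M_m(f)-M_\infty(f)=\sum_{k\ge m}\big(M_k(f)-M_{k+1}(f)\big)\le\frac{Cn^{3/2}\sqrt K}m .
\]
Lemma \ref{lem:dual} completes the proof.
\end{proof}

\begin{cor}\label{cor:multi}
Every $p\in EX_n^m$ with $n\ge4$ is within total variation distance $C\psi(n)/m$ of a convex combination of multinomial distributions. For $4\le n=n(m)\le m$, we have $\delta(n,m)\to0$ as $m\to\infty$ if and only if
\[
n=o\left(m^{2/3}\left(\frac{\log\log m}{\log m}\right)^{1/3}\right).
\]
\end{cor}

\begin{proof}
The convex combinations of multinomial distributions are dense in $EX_n^\infty$ by \cite[Corollary 6.4]{hs19}. So the first statement follows from Theorem \ref{thm:main} after enlarging $C$. The displayed condition is equivalent to $\psi(n)=o(m)$, which gives the second.
\end{proof}

\begin{cor}\label{cor:density}
Let $n\ge4$ and $\mathcal F\subseteq RB_U(n)$. Let $\gamma_m$ be the maximum, over trees with $m\ge n$ leaves, of the proportion of $n$ element leaf sets whose restriction lies in $\mathcal F$. Then
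\[
0\le\gamma_m-\lim_{k\to\infty}\gamma_k\le C\psi(n)/m .
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:dual} and Theorem \ref{thm:main} to the indicator function of $\mathcal F$.
\end{proof}

When $\mathcal F$ consists of one tree, the limit in Corollary \ref{cor:density} is its inducibility, and for large $n$ the corollary improves the additive error $n(n-1)/m$ of \cite{cdsw20}. The proof in \cite{cdsw20} also bounds the relative error, which remains the better estimate for trees of very small inducibility.

Theorem \ref{thm:main} places binary trees strictly between the two cases treated by Diaconis and Freedman \cite{df80}. The exponent $3/2$ arises because one extra cherry is hidden by fluctuations of order $\sqrt n$. The logarithmic factor arises because a sample of size $n$ can detect that a path carries more than $r$ clades only while $r!$ is at most a power of $n$. Our upper bound passes through the minimax theorem, so it does not give an efficient way to find the approximating distribution in Corollary \ref{cor:multi}. It would be interesting to have an explicit construction.

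\end{document}
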